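\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal G}
\newcommand{\coA}{\langle\!\langle A\rangle\!\rangle}
\newcommand{\Y}{\mathbf Y}
\newcommand{\out}{\mathit{out}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Hist}{\mathit{Hist}}
\newcommand{\hR}{\mathrel{\widehat R}}
\newcommand{\hE}{\mathrel{\widehat\equiv}}

\title{A Short Proof of a Corrected Hennessy-Milner Theorem for ATL with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Hennessy-Milner theorem stated by Belardinelli, Dima, Malvone and Tiplea for ATL$^*$ with imperfect information, perfect recall and the common knowledge semantics. As stated, the theorem is false: structures with at most seven states refute each of its two implications. We amend the notion of bisimulation, keep the logic and its semantics, and prove the resulting theorem for arbitrary coalitions without games or determinacy. The amended notion looks any finite number of steps ahead. We also show that no fixed number of steps is enough in general, whereas one step is enough for single agents and for the next-time fragment.
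\end{abstract}

\section{Introduction}

Alternating-time Temporal Logic (ATL) \cite{AHK02} describes what coalitions of agents can enforce. Under imperfect information its modalities have several readings \cite{JH04}. In the \emph{common knowledge} ($ck$) reading, one uniform strategy has to succeed from every history that the coalition cannot exclude by common knowledge. The main result of Belardinelli, Dima, Malvone and Tiplea \cite[Theorem~3]{BDMT20} asserts that, in this reading, two histories satisfy the same formulas about a coalition $A$ exactly when they are related by a history-based bisimulation, which we call \emph{pointwise}. Their argument goes through a four-player game of imperfect information and a determinacy theorem for it.

That statement cannot be proved, because it is false. We exhibit equivalent structures that are not pointwise bisimilar, and pointwise bisimilar structures that disagree on a reachability formula. The first example remains a counterexample if the language is made smaller, and the second if it is made larger. So the bisimulation has to change, and \emph{the theorem proved here is a corrected version of the one in \cite{BDMT20}}. It keeps the full language ATL$^*$ with the ``yesterday'' operator, the $ck$ semantics, arbitrary coalitions, and the finiteness assumption used in the original argument.

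For perfect information, ATL$^*$ is characterised by alternating bisimulation \cite{AHKV98}. For imperfect information, non-local equivalences were proposed in \cite{DJ10,Mel13}, and Gardy and Deng \cite{GD19} give a simulation that is sound in general and complete on a subclass of systems. Pointwise bisimulation descends from the memoryless notion of \cite{BCDJJ17}. The journal version \cite{BCDJK21} of that work reports that the notion does not preserve ATL, and repairs it with an injectivity condition on common knowledge neighbourhoods. Our second example shows that the same defect is present under perfect recall. Adding injectivity only makes bisimilarity finer, so it does not remove our first example.

The amendment has two parts. We compare the outcomes of two strategies over a whole neighbourhood, instead of history by history, and we compare them over any finite number of steps, instead of one. The resulting clause has the quantifier pattern of alternating bisimulation and of bisimulation for monotone neighbourhood models (see \cite{HKP09}). The original method of Hennessy and Milner \cite{HM85} then applies: logical equivalence is itself a bisimulation, as a single disjunction of conjunctions shows. The same method is used for a logic of knowing how in \cite{AFSV23}. Preservation of formulas follows by compactness. The price is that the bisimulation is no longer a one-step condition, and we show that this cannot be avoided by bounding the look-ahead.

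\smallskip\noindent{\bf Scheme of the paper.}
Sec.~\ref{sec:atl} fixes the logic. Sec.~\ref{sec:bisim} defines both bisimulations and proves that the amended one preserves formulas. Sec.~\ref{sec:hm} contains the counterexamples and the Hennessy-Milner theorem. Sec.~\ref{sec:local}, which is not needed for that theorem, examines when one step suffices. No result of \cite{BDMT20} is used, and its items are numbered as in the arXiv version.

\section{ATL with Imperfect Information}\label{sec:atl}

In this section we recall the setting of \cite{BDMT20}. Fix a non-empty set $AP$ of atoms, a finite set $Ag$ of agents, and a non-empty coalition $A\subseteq Ag$.

\begin{definition}[$A$-formulas]
History formulas $\phi$ and path formulas $\psi$ are generated as follows, with $p\in AP$:
\[
\phi ::= p \mid \neg\phi \mid \phi\to\phi \mid \coA\psi
\qquad\quad
\psi ::= \phi \mid \neg\psi \mid \psi\to\psi \mid X\psi \mid \Y\psi \mid \psi U\psi .
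\]
An \emph{$A$-formula} is a history formula. We use $\top,\wedge,\vee$ as usual and write $F\psi$ for $\top U\psi$.
\end{definition}

\begin{definition}[iCGS]
A \emph{concurrent game structure with imperfect information} $\G$ consists of:
\begin{itemize}
\item a set $S$ of states, an initial state, and a labelling $\pi:S\to2^{AP}$;
\item an equivalence relation $\sim_i$ on $S$ for each agent $i$;
\item a finite set $Act$ of actions, and non-empty sets $d(i,s)\subseteq Act$ of enabled actions, with $d(i,s)=d(i,s')$ whenever $s\sim_i s'$;
\item a transition relation ${\to}\subseteq S\times Act^{Ag}\times S$, under which $s$ has a successor by the joint action $\vec a$ iff $a_i\in d(i,s)$ for all $i$.
\end{itemize}
\end{definition}

\paragraph{Runs.}
A \emph{run} is a sequence $s_0\vec a_0s_1\vec a_1\ldots$ that follows the transition relation. Finite runs are \emph{histories}, and infinite runs are \emph{paths}. The length $|h|$ of a history is its number of transitions, $\last(h)$ is its final state, and $\rho_{\le j}$ is the prefix of length $j$ of a run $\rho$. The set of histories is $\Hist(\G)$. Nothing below depends on whether runs are required to start in the initial state.

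\paragraph{Epistemic neighbourhoods.}
We write $h\sim_i k$ if $|h|=|k|$, corresponding states of $h$ and $k$ are $\sim_i$-related, and agent $i$ performs the same actions in both. The \emph{neighbourhood} $C(h)$ is the class of $h$ under the transitive closure of $\bigcup_{i\in A}\sim_i$.

We assume throughout that neighbourhoods are finite and that each history has finitely many one-step extensions. This holds whenever $S$ is finite. The proof in \cite{BDMT20} makes the same assumption when it takes its game to be finitely branching.

\paragraph{Uniform strategies.}
A \emph{strategy} is a tuple $\sigma=(\sigma_i)_{i\in A}$ of maps $\sigma_i:\Hist(\G)\to Act$ such that $\sigma_i(h)\in d(i,\last(h))$, and $\sigma_i(h)=\sigma_i(k)$ whenever $h\sim_i k$. Its restriction to a neighbourhood is a \emph{partial strategy}. Let $\suc(k,\sigma)$ be the non-empty set of one-step extensions of $k$ in which each $i\in A$ plays $\sigma_i(k)$, and put
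\[
\out^0(h,\sigma)=C(h),\qquad
\out^{n+1}(h,\sigma)=\bigcup_{k\in\out^n(h,\sigma)}\suc(k,\sigma).
\]
These sets are finite. The set $\out(h,\sigma)$ of \emph{$ck$ outcomes} consists of the paths $\lambda$ with $\lambda_{\le|h|+n}\in\out^n(h,\sigma)$ for all $n$. Every member of $\out^n(h,\sigma)$ extends to such a path.

\begin{definition}[Satisfaction]
Boolean connectives are classical, and
\[
\begin{array}{lcl}
h\models p &\text{ iff }& p\in\pi(\last(h));\\
h\models\coA\psi &\text{ iff }& \text{for some $\sigma$, all $\lambda\in\out(h,\sigma)$ have }\lambda,|h|\models\psi;\\
\lambda,m\models\phi &\text{ iff }& \lambda_{\le m}\models\phi;\\
\lambda,m\models X\psi &\text{ iff }& \lambda,m+1\models\psi;\\
\lambda,m\models\Y\psi &\text{ iff }& m\ge1\text{ and }\lambda,m-1\models\psi;\\
\lambda,m\models\psi U\psi' &\text{ iff }& \text{for some $j\ge m$, }\lambda,j\models\psi'\text{ and }\lambda,j'\models\psi\text{ for all }m\le j'<j.
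\end{array}
\]
Two histories are \emph{$A$-equivalent}, written $h\equiv h'$, if they satisfy the same $A$-formulas.
\end{definition}

\section{Alternating Bisimulations}\label{sec:bisim}

In this section we state the bisimulation of \cite{BDMT20}, introduce its replacement, and prove preservation for the latter. From now on $\G$ and $\G'$ are iCGS over the same agents and atoms, and primed objects belong to $\G'$. For each kind of simulation below, a \emph{bisimulation} is a simulation whose converse is also one. Two histories are \emph{bisimilar} if some bisimulation relates them.

\begin{definition}[Pointwise simulation {\cite[Def.~6]{BDMT20}}]\label{def:pw}
A relation $Z\subseteq\Hist(\G)\times\Hist(\G')$ is a \emph{pointwise simulation} if, for each pair of neighbourhoods $N,N'$, there is a map $ST_{N,N'}$ from partial strategies on $N$ to partial strategies on $N'$, such that $hZh'$ implies:
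\begin{enumerate}
\item[(P1)] $\pi(\last(h))=\pi'(\last(h'))$;
\item[(P2)] if $i\in A$ and $k'\sim'_ih'$, then $kZk'$ for some $k\sim_ih$;
\item[(P3)] if $k\in C(h)$, $k'\in C(h')$, $kZk'$, and $\sigma$ is a partial strategy on $C(h)$, then each $l'\in\suc(k',ST_{C(h),C(h')}(\sigma))$ has some $l\in\suc(k,\sigma)$ with $lZl'$.
\end{enumerate}
\end{definition}

Given $R\subseteq\Hist(\G)\times\Hist(\G')$ and runs $\rho,\rho'$ of the same finite or infinite length, write $\rho\hR\rho'$ if $\rho_{\le j}\mathrel R\rho'_{\le j}$ for every $j$ up to that length.

\begin{definition}[$ck$-simulation]\label{def:ck}
Let $n\ge1$. A relation $R$ is an \emph{$n$-simulation} if $hRh'$ implies:
\begin{enumerate}
\item[(S1)] $|h|=|h'|$ and $\pi(\last(h))=\pi'(\last(h'))$;
\item[(S2)] for every strategy $\sigma$ there is a strategy $\sigma'$ such that each $l'\in\out^n(h',\sigma')$ has some $l\in\out^n(h,\sigma)$ with $l\hR l'$.
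\end{enumerate}
We say that such a $\sigma'$ \emph{answers $\sigma$ at depth $n$}. A \emph{$ck$-simulation} is a relation that is an $n$-simulation for every $n\ge1$.
\end{definition}

Each instance of (S2) involves only finitely many histories. For $n=1$ it provides a map between partial strategies, as (P3) does, but $l$ may now extend any member of $C(h)$. The lifted relation $\widehat R$ takes the past into account, as $\Y$ requires.

We first pass from finite to infinite outcomes.

\begin{lemma}\label{lem:limit}
Let $R$ be a $ck$-simulation and $hRh'$. For every strategy $\sigma$ there is a strategy $\sigma'$ such that each $\lambda'\in\out(h',\sigma')$ has some $\lambda\in\out(h,\sigma)$ with $\lambda\hR\lambda'$.
\end{lemma}

\begin{proof}
The strategies in $\G'$ form a closed subset of a product of finite sets, hence a compact space. Let $W_n$ be the non-empty set of those that answer $\sigma$ at depth $n$. It is closed, since membership depends on the values of a strategy at finitely many histories. Moreover $W_{n+1}\subseteq W_n$, since every member of $\out^n(h',\sigma')$ extends to a member of $\out^{n+1}(h',\sigma')$. So there is some $\sigma'\in\bigcap_nW_n$.

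Let $\lambda'\in\out(h',\sigma')$. For $n\ge1$, the set
\[
T_n=\{\,l\in\out^n(h,\sigma)\mid l\hR\lambda'_{\le|h|+n}\,\}
\]
is finite and non-empty, and deleting the last step maps $T_{n+1}$ into $T_n$. By K\"onig's Lemma, some path $\lambda$ has a prefix in every $T_n$. Then $\lambda\in\out(h,\sigma)$ and $\lambda\hR\lambda'$. \qed
\end{proof}

\begin{theorem}\label{thm:pres}
If $R$ is a $ck$-bisimulation and $hRh'$, then $h\equiv h'$.
\end{theorem}

\begin{proof}
We show by simultaneous induction that $R$-related histories agree on each history formula, and that $\widehat R$-related paths agree on each path formula at every position. Atoms are covered by (S1), and the Boolean cases are trivial. A history formula used as a path formula is covered by the definition of $\widehat R$. The operators $X$, $\Y$ and $U$ refer only to other positions of the same two paths.

Let $\sigma$ witness $h\models\coA\psi$, and take $\sigma'$ from Lemma~\ref{lem:limit}. Every $\lambda'\in\out(h',\sigma')$ is $\widehat R$-related to a path that satisfies $\psi$ at position $|h|=|h'|$. By the induction hypothesis $\lambda',|h'|\models\psi$, so $h'\models\coA\psi$. The reverse implication follows in the same way from $R^{-1}$. \qed
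\end{proof}

\section{The Hennessy-Milner Property}\label{sec:hm}

We can now state the main result.

\begin{theorem}\label{thm:hm}
Histories $h$ of $\G$ and $h'$ of $\G'$ are $A$-equivalent for the common knowledge semantics if and only if they are $ck$-bisimilar.
\end{theorem}

Theorem~3 of \cite{BDMT20} is this statement with pointwise bisimilarity in place of $ck$-bisimilarity. Before giving the proof, we show that both directions of that version fail. In both examples the initial state is $r$, the states $t$ and $f$ have only self-loops, and the only atom $p$ holds exactly at $t$. Every agent distinguishes each of $r,t,f$ from all other states. The nondeterminism is inessential, as it can be resolved by an extra agent outside $A$.

\begin{example}[Equivalent, but not pointwise bisimilar]\label{ex:one}
This is the textbook pair of early and late branching, with the early choice hidden. Take $Ag=A=\{1\}$ and a single action, so that each structure has exactly one strategy. The transitions, apart from the loops, are
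\[
\G_1:\quad r\to u\to t,\quad r\to v\to f;
\qquad\qquad
\G_1':\quad r\to w,\quad w\to t,\quad w\to f,
\]
and $u\sim_1v$.

Let $R$ relate each history $h$ from $r$ in $\G_1$ to the history $\bar h$ obtained by renaming $u$ and $v$ to $w$. If $|h|\le1$, the outcomes at $h$ and at $\bar h$ are the two paths from $r$ in the respective structures. If $|h|\ge2$, each of $h$ and $\bar h$ has its unique infinite extension as its only outcome. In both cases renaming is a bijection between the outcomes, so $R$ is a $ck$-bisimulation. By Theorem~\ref{thm:pres}, the initial states are $A$-equivalent.

Suppose that a pointwise bisimulation $Z$ relates them. Clause (P3) for $Z^{-1}$ forces $ru\mathrel Zrw$. Clause (P3) for $Z$, with $k=ru$, $k'=rw$ and $l'=rwf$, then forces $rut\mathrel Zrwf$. This contradicts (P1).
\end{example}

The obstacle is that no $A$-formula separates $ru$ from $rv$, so no formula can record which of them a successor came from. The game of \cite{BDMT20} does not avoid the problem. There, once Spoiler selects $rw$, Duplicator must commit to $ru$ or $rv$ before Spoiler chooses between $t$ and $f$.

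\begin{example}[Pointwise bisimilar, but not equivalent]\label{ex:two}
This example is a one-time pad. Take $Ag=A=\{1,2\}$, with states $r,t,f$ and $(b,c)$ for $b,c\in\{0,1\}$. At $r$, agent~2 chooses a \emph{key} $c$, and the system moves to $(0,c)$ or $(1,c)$. We call the first component the \emph{secret}. At $(b,c)$, agent~1 chooses a \emph{guess} $g\in\{0,1\}$, and the system moves to $t$ if $g=b$ and to $f$ otherwise. There are no other choices, and agent~2 distinguishes all states. The two structures differ only in $\sim_1$:
\[
\text{at $(b,c)$, agent 1 observes $b\oplus c$ in $\G_2$, and $c$ in $\G_2'$.}
\]

The formula $\coA Fp$ holds at $r$ in $\G_2$: agent~2 chooses $c=0$, and agent~1 guesses the bit she observes. It fails at $r$ in $\G_2'$: whichever key is chosen, agent~1 makes the same guess for both secrets.

Let $Z$ relate two histories from $r$ if they have the same length and differ at most in the key. In both structures, the $\sim_2$-classes of such histories are singletons. At length~1, each $\sim_1$-class contains exactly one history for each secret. At all other lengths the $\sim_1$-classes are singletons, because the guess and the state it leads to reveal $b$, and hence $c$. Clauses (P1) and (P2) follow. For (P3) there are three cases.
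\begin{itemize}
\item At $r$, every partial strategy has one successor for each secret, so any choice of $ST$ works.
\item At length~1, a partial strategy is a single guess, and $ST$ copies it.
\item At greater lengths, each history has just one extension, and the extensions of related histories are related.
\end{itemize}
The same reasoning applies to $Z^{-1}$. So $Z$ is a pointwise bisimulation relating the initial states.
\end{example}

Since $C(r)=\{r\}$, the objective and subjective semantics give $\coA Fp$ the same truth values at $r$. Hence Example~\ref{ex:two} also refutes the preservation theorem \cite[Theorem~1]{BDMT20} in all three semantics. The faulty step is in Lemma~1 of that paper, which assembles a strategy from local answers. Two histories in one neighbourhood of $\G'$ may be matched with histories in different neighbourhoods of $\G$, and the assembled map is then not uniform.

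We now turn to the corrected theorem.

\begin{proof}[of Theorem~\ref{thm:hm}]
One implication is Theorem~\ref{thm:pres}. For the other, we show that $\equiv$ is a $ck$-bisimulation. By symmetry, it is enough to show that it is an $n$-simulation for every $n\ge1$. Let $h\equiv h'$ and $m=|h|$. The two histories agree on atoms, and $\coA\Y^j\top$ holds exactly at histories of length at least $j$. This gives (S1).

For (S2), fix $\sigma$ and put $O=\out^n(h,\sigma)$. Let $B$ be the set of all $n$-step extensions $l'$ of members of $C(h')$ such that no $l\in O$ has $l\hE l'$. Both sets are finite. We need a strategy $\sigma'$ such that $\out^n(h',\sigma')$ is disjoint from $B$.

For each $l\in O$ and $l'\in B$, choose $j\le m+n$ and an $A$-formula $\phi$ that is true at $l_{\le j}$ and false at $l'_{\le j}$. Put $\delta_{l,l'}=X^{j-m}\phi$ if $j\ge m$, and $\delta_{l,l'}=\Y^{m-j}\phi$ otherwise. At position $m$, the formula
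\[
\psi=\bigvee_{l\in O}\ \bigwedge_{l'\in B}\delta_{l,l'}
\]
is true on every path extending a member of $O$, and false on every path extending a member of $B$. Thus $\sigma$ witnesses $h\models\coA\psi$. Since $h\equiv h'$, some $\sigma'$ witnesses $h'\models\coA\psi$. Each member of $\out^n(h',\sigma')$ extends to a path satisfying $\psi$ at position $m$, and therefore lies outside $B$. \qed
\end{proof}

\begin{remark}
The proof adapts to two related languages.
\begin{enumerate}
\item Agreement on ATL with $\Y$ already implies $ck$-bisimilarity. Here the modalities are $\coA X\beta$ and $\coA\beta U\beta'$, where $\beta,\beta'$ are Boolean combinations of formulas $\Y^j\phi$ with $j\ge0$. Test lengths with $\coA X\Y^{j+1}\top$, put $M=m+n$ and $\delta_{l,l'}=\Y^{M-j}\phi$, and use the formula $\coA F(\Y^M\top\wedge\neg\Y^{M+1}\top\wedge\psi)$.
\item Adding knowledge operators $K_i$ for $i\in A$, where $h\models K_i\phi$ iff $k\models\phi$ for all $k\sim_ih$, corresponds to adding (P2) to Def.~\ref{def:ck}. That clause is exactly what the new case of Theorem~\ref{thm:pres} needs. Conversely, suppose that $k'\sim_i'h'$ is equivalent to no $k\sim_ih$, and choose $\phi_k$ true at $k$ and false at $k'$. Then $K_i\bigvee_{k\sim_ih}\phi_k$ separates $h$ from $h'$.
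\end{enumerate}
\end{remark}

\section{Local Bisimulations}\label{sec:local}

In this section we determine what a bounded look-ahead achieves. Let $L_n$ be the set of $A$-formulas without $U$ in which $X$ is nested at most $n$ deep under each $\coA$, not counting occurrences under a further $\coA$. In particular, $L_1$ contains formulas of the shape $\coA X(\ldots\Y\ldots)$ used in the proof in \cite{BDMT20}.

\begin{proposition}\label{prop:depth}
Let $n\ge1$. Two histories are $n$-bisimilar iff they agree on $L_n$. There are finite iCGS whose initial states are $n$-bisimilar but not $A$-equivalent.
\end{proposition}

\begin{proof}
Let $\coA\psi\in L_n$. The truth of $\psi$ at position $m$ depends only on the truth of its history subformulas at prefixes of length at most $m+n$. So the induction of Theorem~\ref{thm:pres} goes through for $L_n$, with (S2) in place of Lemma~\ref{lem:limit}. Conversely, read $\equiv$ as agreement on $L_n$ in the proof of Theorem~\ref{thm:hm}. All the formulas built there for depth $n$ then belong to $L_n$.

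For the second claim, replace each state $(b,c)$ of Example~\ref{ex:two} by a chain of $n$ copies. Both agents also observe the position in the chain, and the guess is made at its end. The formula $\coA Fp$ still separates the initial states, but $Z$ is an $n$-bisimulation. Indeed, the first $n$ steps from $r$ contain no guess and allow both secrets, so there any strategy answers any other. At lengths $1$ to $n$, a neighbourhood contains one history per secret and a strategy makes the same guess for both, which the answer copies. After that there is nothing to choose. \qed
\end{proof}

Say that $A$ \emph{shares its information} if the relations $\sim_i$ on histories coincide for all $i\in A$. Every singleton coalition does so. In this case the assembly of local answers attempted in \cite{BDMT20} can be carried out.

\begin{proposition}\label{prop:share}
If $A$ shares its information in $\G$ and $\G'$, then $A$-equivalence coincides with $1$-bisimilarity.
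\end{proposition}

\begin{proof}
By Theorem~\ref{thm:hm}, it suffices to show that every $1$-simulation $R$ is a $ck$-simulation. First, $\out^n(h,\sigma)$ is a union of neighbourhoods. Indeed, let $l$ belong to it and let $k\in C(l)$. Then $k\sim_il$ for every $i\in A$. So $k_{\le|h|}\in C(h)$, and by uniformity $k$ follows $\sigma$ from there on.

Let $hRh'$, and suppose that $\sigma'$ answers $\sigma$ at depth $n$. For each neighbourhood $N'\subseteq\out^n(h',\sigma')$, pick $l'\in N'$ and $l\in\out^n(h,\sigma)$ with $lRl'$. Redefine $\sigma'$ on $N'$ as a depth-$1$ answer to $\sigma$ for the pair $(l,l')$. Neighbourhoods are disjoint and closed under each $\sim_i'$, so the result is a strategy, and $\out^n(h',\sigma')$ is unchanged.

Each member of $\out^{n+1}(h',\sigma')$ is now $\widehat R$-related to a member of $\out^1(l,\sigma)$ for one of the chosen $l$. That set is contained in $\out^{n+1}(h,\sigma)$, because $C(l)\subseteq\out^n(h,\sigma)$. So the new strategy answers $\sigma$ at depth $n+1$, and induction on $n$ concludes the proof. \qed
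\end{proof}

Finally, equivalence does imply pointwise bisimilarity under a further hypothesis, which excludes Example~\ref{ex:one}.

\begin{proposition}
Suppose that, in both $\G$ and $\G'$, the coalition $A$ shares its information and distinct histories in a neighbourhood have distinct sequences of labels. Then $A$-equivalent initial states are pointwise bisimilar.
\end{proposition}

\begin{proof}
Let $Z$ be the restriction of $\widehat\equiv$ to histories. It relates the initial states and satisfies (P1). For each pair of neighbourhoods containing a related pair $(h,h')$, let $ST(\sigma)$ be a depth-$1$ answer to $\sigma$ with respect to $\equiv$, which exists by the proof of Theorem~\ref{thm:hm}. Given $k'\in C(h')$ and $l'\in\suc(k',ST(\sigma))$, there are then $k_0\in C(h)$ and $l\in\suc(k_0,\sigma)$ with $lZl'$, and so $k_0Zk'$. This gives (P2), since $C(h)$ is the $\sim_i$-class of $h$. If also $k\in C(h)$ and $kZk'$, then $k$ and $k_0$ have the same sequence of labels. Hence $k=k_0$, which gives (P3). The argument for $Z^{-1}$ is symmetric. \qed
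\end{proof}

\section{Conclusions and Future Work}

We showed that pointwise bisimilarity and $A$-equivalence are incomparable, so the Hennessy-Milner theorem of \cite{BDMT20} does not hold as stated (Examples~\ref{ex:one} and~\ref{ex:two}). It becomes true once strategies are compared over whole neighbourhoods and at all finite depths (Theorem~\ref{thm:hm}). Its proof then needs only one distinguishing formula and a compactness argument. A one-step condition characterises the next-time fragment, and it characterises the full logic when the coalition shares its information (Propositions~\ref{prop:depth} and~\ref{prop:share}).

We make no claim about the determinacy and undecidability theorems of \cite{BDMT20}, which concern the original definitions. It would be useful to settle the decidability of $1$-bisimilarity and of $ck$-bisimilarity on finite structures, and to find wider classes on which the two coincide.

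\end{document}
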